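\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Long-range scattering for the FPUT chain]{Long-range scattering for the Fermi--Pasta--Ulam--Tsingou $\beta$-chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the infinite Fermi--Pasta--Ulam--Tsingou chain with an interaction potential that has no cubic term. The main example is the $\beta$-chain, with either sign of $\beta$. We prove that every solution with small data in a weighted $\ell^2$ space decays at the linear rate and approaches, in the energy norm, a linear wave with a logarithmically modified phase. Its two fronts converge to solutions of the second Painlev\'e equation.
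\end{abstract}

\maketitle

\section{Introduction}

This paper determines the long-time behavior of small localized solutions of the infinite $\beta$-chain of Fermi, Pasta, Ulam and Tsingou \cite{FPU}. The question belongs to long-range scattering theory, because a cubic force acts on a spreading wave as a perturbation of size $1/t$.

The strains $r_n$ and the momenta $p_n$ of the chain are real and satisfy
\begin{align}\label{FPUT}
\dot r_n=p_{n+1}-p_n,\qquad \dot p_n=V'(r_n)-V'(r_{n-1}),\qquad n\in\Z.
\end{align}
The energy $E=\sum_n(\frac12p_n^2+V(r_n))$ is conserved. We impose the following condition on the potential.

\begin{ass}\label{ass}
$V\in C^\infty(\R;\R)$, $V(0)=0$, and $V'(r)=r+N(r)$, where
\[
N(r)=\beta r^3+\beta' r^4+O(r^5),\qquad r\to0,
\]
for some $\beta,\beta'\in\R$.
\end{ass}

The $\beta$-chain is the case $N(r)=\beta r^3$. We write $\hat u(\theta)=\sum_ke^{-ik\theta}u_k$ for $\theta\in\T=\R/2\pi\Z$, and $\jap{k}=(1+k^2)^{1/2}$. The linear part of \eqref{FPUT} is a $2\times2$ difference operator. Its symbol has the eigenvalues $\pm2i\sin(\xi/2)$, which cross at $\xi=0$. To separate them we interlace the unknowns and rescale time:
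\[
w_{2n}(t)=r_n(t/2),\qquad w_{2n-1}(t)=p_n(t/2).
\]
Since $\hat w(\theta)=\hat r(2\theta)+e^{i\theta}\hat p(2\theta)$, the values $\hat w(\theta)$ and $\hat w(\theta+\pi)$ are the components of $(\hat r,\hat p)$ on the two eigenspaces at $\xi=2\theta$. Let
\[
(\sD u)_k=\tfrac12(u_{k+1}-u_{k-1}),\qquad(\sC u)_k=\tfrac12(u_{k+1}+u_{k-1}),
\]
and let $\chi$ be the indicator function of the even integers. Then \eqref{FPUT} becomes
\begin{align}\label{eq}
\dot w=\sD w+\sD G,\qquad G:=\chi N(w).
\end{align}
The linear flow is multiplication by $e^{it\sin\theta}$, and its fronts lie at $k=\pm t$. For $t\geq1$ we set
\[
\ell_k=\ell_k(t):=\min\Big\{1,\big(t^{-2/3}+\big|1-|k|/t\big|\big)^{1/2}\Big\}.
\]
We also use the two conserved quantities $m_\mp:=\sum_n(r_n\pm p_n)$.

Our result is as follows.

\begin{thm}\label{main}
Under Assumption \ref{ass} there are $\e_0,C>0$ with the following property. If $\e:=\|\jap{k}w(0)\|_{\ell^2}\leq\e_0$, then the solution of \eqref{eq} is global, and for $t\geq1$ we have:

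i) Decay: $|w_k(t)|\leq C\e(t\ell_k)^{-1/2}$. In particular, $\|w(t)\|_{\ell^\infty}\leq C\e t^{-1/3}$.

ii) Modified scattering: there is a function $F_+$, continuous on $\T\setminus\{0,\pi\}$ and bounded by $C\e$, such that with
\begin{align}\label{phase}
\Xi(t,\theta):=t\sin\theta+\frac{3\beta}{4\pi}\sgn(\sin\theta)|F_+(\theta)|^2\log t
\end{align}
one has
\begin{align}
|\hat w(t,\theta)-e^{i\Xi(t,\theta)}F_+(\theta)|&\leq C\e\,(t|\sin\theta|^3)^{-1/12},\label{pointwise}\\
\|\hat w(t)-e^{i\Xi(t)}F_+\|_{L^2(\T)}&\leq C\e\,t^{-1/12}.\label{L2}
\end{align}

iii) Energy identity: $E=\frac1{4\pi}\|F_+\|_{L^2(\T)}^2$. If $\beta\neq0$ and $w(0)\neq0$, then $e^{-t\sD}w(t)$ has no limit in $\ell^2$ as $t\to\infty$.

iv) Fronts: there are unique real solutions $y_\pm$ of
\begin{align}\label{PII}
y''=zy-3\beta y^3
\end{align}
with $|y_\pm(z)|\leq C\e\jap{z}^{-1/4}$ and $\lim_{R\to\infty}\int_\R y_\pm(z)e^{-z^2/R^2}dz=m_\pm$, and
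\[
\lim_{t\to\infty}\ \sup_{\pm k\geq0}\Big|(\mp1)^k(t/2)^{1/3}w_k(t)-y_\pm\big((2/t)^{1/3}(|k|-t)\big)\Big|=0.
\]
\end{thm}

\begin{rem}
By iv), the rate $t^{-1/3}$ is attained whenever $(m_+,m_-)\neq(0,0)$. Between the fronts, an asymptotic formula for $w_k(t)$ follows by inserting \eqref{pointwise} in \eqref{stat}. Negative times are covered by the symmetry $w_k(t)\mapsto(-1)^kw_k(-t)$. Small energy alone would not suffice, since for $\beta>0$ the $\beta$-chain has solitary waves of arbitrarily small energy \cite{FW}. We do not treat potentials with $V'''(0)\neq0$, and we do not describe the range of the map $w(0)\mapsto F_+$.
\end{rem}

To our knowledge, the best previous result on this problem is that of Mielke and Patz \cite{MP}. They prove linear decay rates for small $\ell^1$ data when $N(r)=O(|r|^p)$ with $p>4$. This leaves out the cubic force of the $\beta$-chain, and the quartic force as well. See \cite{SK} for related results on Schr\"odinger and Klein--Gordon lattices with high powers. Detailed asymptotics are known for integrable lattices, such as the Toda lattice \cite{KT} and the Ablowitz--Ladik equation \cite{Ya}. The continuum model for the fronts of \eqref{FPUT} is the modified KdV equation. Its asymptotics were obtained by Deift and Zhou \cite{DZ} and, without using integrability, by Hayashi and Naumkin \cite{HN}, Germain, Pusateri and Rousset \cite{GPR}, and Harrop-Griffiths \cite{HG}. The closest work on a lattice is that of Stewart \cite{St}, who treats the Ablowitz--Ladik equation by space-time resonances. In contrast to that equation, \eqref{FPUT} is not gauge invariant, and its nonlinearity couples the two branches through Umklapp interactions.

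Our plan resembles Tadano's long-range theory for matrix-valued difference operators \cite{T}; see also \cite{N} for the scalar case. There one splits the symbol into smooth eigenvalue branches and absorbs the long-range perturbation into a scalar phase on each branch. The remainder is controlled by a radiation estimate, which ties the position to the group velocity of the branch. Here the two branches join into the single smooth branch $\sin\theta$, and the perturbation is generated by the solution. A wave $2\Re(ae^{i\varphi})$ has frequency $(1+\frac32\beta|a|^2)\sin\theta$ to first order. On the ray $k=-t\cos\theta$ one has $|a|^2\approx|F_+|^2/(2\pi t|\sin\theta|)$, and \eqref{phase} is the time integral of the resulting frequency. The radiation estimate is a bound for $(k+t\sC)w$.

The theorems of \cite{T} are linear and exclude band crossings, so the estimates have to be proved by other means. We use the norm and the form of the linear estimate from \cite{GPR}, and the wave packet method of Ifrim and Tataru \cite{IT} as in \cite{HG}. For the modified KdV equation, the radiation estimate comes from the scaling symmetry \cite{HN}, which the chain does not have. Our replacement for it is Lemma \ref{division}, an identity of the type used in the space-time resonance method \cite{GMS}. Its coefficients are smooth even at the crossing, and it holds for the Umklapp terms too.

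Section \ref{prelim} contains notation and pointwise estimates. We prove the radiation estimate in Section \ref{radiation} and derive the phase modification in Section \ref{modifier}. Section \ref{fronts} deals with the fronts, and Section \ref{proof} completes the proof of Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

Implicit constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $V$ and on fixed auxiliary functions. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of $\ell^2(\Z;\R)$.

\subsection{The profile}
Equation \eqref{eq} is an ordinary differential equation in $\ell^2$. For small data the energy is comparable to $\|w\|^2$, so the solution is global. By Gronwall's inequality, $\jap{k}w$ is a $C^1$ function of $t$ with values in $\ell^2$, and $\|\jap{k}w(t)\|\lesssim\e$ for $0\leq t\leq1$.

The profile $F(t,\theta):=e^{-it\sin\theta}\hat w(t,\theta)$ satisfies
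\begin{align}\label{profile}
\partial_tF=i\sin\theta\,e^{-it\sin\theta}\hat G.
\end{align}
In particular, $F(t,0)=m_-$ and $F(t,\pi)=m_+$. We have $F(t,-\theta)=\overline{F(t,\theta)}$. The \emph{reflection} $w_k\mapsto(-1)^kw_{-k}$ preserves \eqref{eq} and replaces $F(t,\theta)$ by $F(t,\pi-\theta)$.

The operator $J:=k+t\sC$ commutes with $\partial_t-\sD$. We set $Z:=Jw$. Then $\hat Z=ie^{it\sin\theta}\partial_\theta F$, so $2\pi\|Z\|^2=\|\partial_\theta F\|_{L^2}^2$. Until Section \ref{proof} we assume that, for some $M\in[\e,1]$ and $T\in[1,\infty]$,
\begin{align}\label{B}
\|F(t)\|_{L^\infty}+t^{-1/6}\|\partial_\theta F(t)\|_{L^2}\leq M\qquad\text{for }1\leq t\leq T.
\end{align}

\subsection{Multilinear difference operators}
For a smooth function $a=\sum_{n\in\Z^p}a_ne^{in\cdot\theta}$ on $\T^p$, let
\[
T_a(u_1,\dots,u_p)_k:=\sum_{n\in\Z^p}a_n\prod_{j=1}^p(u_j)_{k+n_j}.
\]
The coefficients $a_n$ decrease rapidly. For $p=1$ we write $a(D)$ instead of $T_a$. We abbreviate
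\[
c_j=\cos\theta_j,\qquad s_j=\sin\theta_j,\qquad\sigma=\theta_1+\dots+\theta_p.
\]
Applying $\sD$ or $\sC$ to $u_j$ multiplies $a$ by $is_j$ or $c_j$. Applying them to the output multiplies $a$ by $i\sin\sigma$ or $\cos\sigma$. We call $a$ even or odd according to its parity under $\theta\mapsto-\theta$. If $a$ is real and even, or imaginary and odd, then the $a_n$ are real.

For each $j$ there is a smooth function $\tilde a$ such that
\begin{align}\label{freeze}
a=\frac{1+c_j}2\,a|_{\theta_j=0}+\frac{1-c_j}2\,a|_{\theta_j=\pi}+s_j\tilde a,
\end{align}
because the zeros of $s_j$ are simple. Consequently, a smooth function vanishing on $\{0,\pi\}^p$ is a combination of $s_1,\dots,s_p$ with smooth coefficients.

Finally, let $\sS_+=1$, and let $\sS_-$ be multiplication by $(-1)^k$. Then
\[
\chi=\tfrac12(\sS_++\sS_-),\qquad\sD\sS_\pm=\pm\sS_\pm\sD,\qquad\sC\sS_\pm=\pm\sS_\pm\sC.
\]

\subsection{Pointwise estimates}
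The next lemma is the lattice version of an estimate for the Airy equation in \cite{GPR}.

\begin{lem}\label{linear}
Suppose \eqref{B}, and let $1\leq t\leq T$. Then:

(1) $|w_k|\lesssim M(t\ell_k)^{-1/2}$ and $|(\sD w)_k|\lesssim M(\ell_k/t)^{1/2}$.

(2) For $|k|<t$, define $\theta_k\in(0,\pi)$ by $\cos\theta_k=-k/t$. If $\mu_k:=t\sin^3\theta_k\geq1$, then
\begin{align}\label{stat}
w_k=\frac{2\Re\big[e^{i(k\theta_k+t\sin\theta_k-\pi/4)}F(t,\theta_k)\big]+O(M\mu_k^{-1/12})}{(2\pi t\sin\theta_k)^{1/2}}.
\end{align}

(3) For all $k,n\in\Z$,
\begin{gather}
\|w\|_{\ell^\infty}\lesssim Mt^{-1/3},\qquad\|w\|_{\ell^6}^3\lesssim M^3t^{-5/6},\label{norms}\\
|w_k(\sD w)_{k+n}|\lesssim\jap{n}M^2t^{-1}.\label{bilinear}
\end{gather}
\end{lem}

\begin{proof}
By reflection we may take $k\leq0$. Write $\ell=\ell_k$ and $\varrho=1-|k|/t$. We have
\[
2\pi w_k=\int_{-\pi}^\pi e^{i\Phi}F\,d\theta,\qquad\Phi=k\theta+t\sin\theta,\qquad\Phi'=t\big(\varrho-(1-\cos\theta)\big).
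\]
Take a smooth partition of unity $\{\psi_\lambda\}$ on $\T$, where $\lambda=2^jt^{-1/3}\lesssim1$ and $j\geq0$. We require $|\psi_\lambda'|\lesssim\lambda^{-1}$, and that $|\theta|\lesssim\lambda$ on the support of $\psi_\lambda$, with $|\theta|\approx\lambda$ if $j\geq1$. Call a piece nonstationary if $|\Phi'|\gtrsim t\max(\lambda,\ell)^2$ on its support. For such a piece $|\Phi''|\lesssim t\lambda$, and one integration by parts gives
\begin{align}\label{nonstat}
\Big|\int e^{i\Phi}\psi_\lambda F\,d\theta\Big|\lesssim\frac{\|F\|_{L^\infty}+\lambda^{1/2}\|\partial_\theta F\|_{L^2}}{t\max(\lambda,\ell)^2}\lesssim\frac{M(t\lambda^3)^{1/6}}{t\max(\lambda,\ell)^2}.
\end{align}
The sum of the right side over all $\lambda$ is $O(M(t\ell)^{-1/2}(t\ell^3)^{-1/3})$.

Fix a large constant $A$. If $t\ell^3\leq A$, the pieces with $\lambda\leq A\ell$ contribute $O(M\ell)$ and the others are nonstationary. This gives the bound for $w_k$, and \eqref{stat} follows from that bound, since $\mu_k\lesssim1$. If $t\ell^3>A$ and $\varrho\leq0$, all pieces are nonstationary.

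It remains to consider $t\ell^3>A$ and $\varrho>0$. Then $\theta_k\approx\sin\theta_k\approx\ell$. Let $\psi$ be a cutoff at scale $\theta_k$, equal to $1$ for $|\theta-\theta_k|\leq\theta_k/4$ and supported in $|\theta-\theta_k|\leq\theta_k/2$. After $\psi(\theta)+\psi(-\theta)$ is removed, all pieces are nonstationary. The contributions of $\psi(\theta)$ and $\psi(-\theta)$ are complex conjugates. With $h=(t\sin\theta_k)^{-1/2}$, the stationary phase formula gives
\[
\int e^{i\Phi}\psi\,d\theta=\sqrt{2\pi}\,h\,e^{i\Phi(\theta_k)-i\pi/4}\big(1+O(\mu_k^{-1})\big).
\]
On the support of $\psi$ we have $|\Phi'|\approx h^{-2}|\theta-\theta_k|$, $|\Phi''|\lesssim h^{-2}$ and
\[
|F(\theta)-F(\theta_k)|\leq|\theta-\theta_k|^{1/2}\|\partial_\theta F\|_{L^2}.
\]
Estimating directly for $|\theta-\theta_k|\leq h$ and integrating by parts elsewhere, we find
\[
\Big|\int e^{i\Phi}\psi\,(F-F(\theta_k))\,d\theta\Big|\lesssim h^{3/2}\|\partial_\theta F\|_{L^2}\leq Mh\mu_k^{-1/12}.
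\]
This proves (2) and the first bound in (1). For $\sD w$, the extra factor $i\sin\theta$ multiplies the bound for each piece by $O(\lambda)$. The sum in \eqref{nonstat} is still dominated by $\lambda\approx\ell$, and the second bound follows.

For (3), note that $\ell_k\geq t^{-1/3}$ and $\ell_{k+n}^2\leq(1+|n|)\ell_k^2$. This gives the $\ell^\infty$ bound and \eqref{bilinear}. For the $\ell^6$ bound, use $\sum_{|k|\leq2t}\ell_k^{-3}\lesssim t^{4/3}$. In the region $|k|>2t$, use $|w_k|\lesssim Mt^{-1/2}$ and $\|w\|\lesssim M$.
\end{proof}

\section{The radiation estimate}\label{radiation}

The goal of this section is the following bound.

\begin{prop}\label{rad}
Suppose \eqref{B}. Then $\|Z(t)\|\lesssim\e+M^2t^{1/6}$ for $1\leq t\leq T$.
\end{prop}

The equation for $Z$ contains cubic and quartic terms with a factor $t$. They are removed by the next lemma. Its upper sign corresponds to normal interactions and its lower sign to Umklapp interactions.

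\begin{lem}\label{division}
Let $p\in\{3,4\}$, and define on $\T^p$
\[
g_{p,\pm}=\sin\sigma\,(\cos\sigma\mp c_p),\qquad\phi_{p,\pm}=s_1+\dots+s_p\mp\sin\sigma.
\]
Then there are smooth real functions $a_{p,\pm}$, which is even, and $b_{p,\pm,j}$, which are odd, such that
\[
g_{p,\pm}=a_{p,\pm}\phi_{p,\pm}+\sum_{j=1}^{p-1}b_{p,\pm,j}\,(c_j-c_p).
\]
\end{lem}

\begin{proof}
Write $c=c_p$. Let $\mathcal R$ be the ring of functions on $\T^p$ that are polynomials in the $c_j$ and $s_j$, with coefficients real rational functions of $c$ having no poles on $[-1,1]$. Let $\mathcal I\subset\mathcal R$ be the ideal generated by the differences $c_j-c$. Its zero set is the union of the circles $\theta_j=\eta_j\theta$, where $\theta\in\T$ and $\eta_j\in\{1,-1\}$.

An element of $\mathcal R$ that vanishes on these circles belongs to $\mathcal I$. Indeed, $s_j^2\equiv1-c^2$ modulo $\mathcal I$, so the element is congruent to $\sum_I\alpha_I(c)\prod_{j\in I}s_j$, where $I$ runs over the subsets of $\{1,\dots,p\}$. For $|c|<1$, this expression vanishes for all $2^p$ choices $s_j=\pm\sqrt{1-c^2}$. Hence every $\alpha_I$ is zero.

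It therefore suffices to find an even $a\in\mathcal R$ with $g_{p,\pm}=a\phi_{p,\pm}$ on the circles. The coefficients of $c_j-c$ may then be replaced by their odd parts.

Consider a circle with $|\eta_1+\dots+\eta_p|=\nu$. If $\nu=0$, or if $\nu=1$ and the sign is the upper one, then both $g_{p,\pm}$ and $\phi_{p,\pm}$ vanish on it. Otherwise their quotient is
\[
R_\nu^\pm(c)=\frac{\sin\nu\theta\,(\cos\nu\theta\mp\cos\theta)}{\nu\sin\theta\mp\sin\nu\theta}.
\]
Explicitly,
\begin{gather*}
R_3^+=-c(4c^2-1),\qquad R_1^-=c,\qquad R_3^-=\frac{c(4c^2-1)(2c^2-1)}{2c^2+1},\\
R_2^+=-c(2c+1),\qquad R_4^+=-\frac{c(2c^2-1)(8c^3+8c^2-1)}{2c^2+2c+1},
\end{gather*}
and $R_\nu^-(c)=-R_\nu^+(-c)$ for $\nu=2,4$. We put $R_1^+:=R_3^+$. These functions have no real poles, and $R_p^\pm=R_{p-2}^\pm$ at both $c=1$ and $c=-1$. Hence
\[
a:=R_{p-2}^\pm+\frac{R_p^\pm-R_{p-2}^\pm}{1-c^2}\cdot\frac{(s_1+\dots+s_p)^2-(p-2)^2(1-c^2)}{p^2-(p-2)^2}
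\]
is an even element of $\mathcal R$. On the circle we have $(s_1+\dots+s_p)^2=\nu^2(1-c^2)$. Thus $a=R_\nu^\pm$ for $\nu=p$ and for $\nu=p-2$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rad}]
We write $u\equiv v$ if $\|u-v\|\lesssim M^3t^{-5/6}$. By \eqref{B}, \eqref{norms} and \eqref{bilinear}, products of the following types are $\equiv0$:
\begin{align}\label{types}
w\,w\,w,\qquad t\,w\,w\,w\,w\,\sD w,\qquad w\,(\sD w)\,Z,\qquad w\,w\,w\,Z.
\end{align}
The factors may be translated independently, at a cost polynomial in the translations, and further factors $w$ may be added. Hence the same is true of all expressions $\sS_\pm T_a$ of these types with $a$ smooth. Since $\sD$ compares two sites of equal parity, we also have
\begin{align}\label{DG}
|(\sD G)_k|\lesssim(|w_{k+1}|+|w_{k-1}|)^2|(\sD w)_k|.
\end{align}

\textbf{Step 1.} Write $N(r)=r\,n(r)$. From $J\sD=\sD J-\sC$ and $kw=Z-t\sC w$ we obtain
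\[
(\partial_t-\sD)Z=\sD(\chi n(w)Z)+t\sD\big(\sC G-\chi n(w)\sC w\big)-\sC G.
\]
The last term is $\equiv0$, and the first is $\equiv\beta\sD(\chi w^2Z)$. In the middle term we expand $n(r)=\beta r^2+\beta'r^3+\tilde n(r)$, where $\tilde n=O(r^4)$ and $\tilde n'=O(r^3)$. By the mean value theorem, as in \eqref{DG}, the contribution of $\tilde n$ is bounded by products of the second type in \eqref{types}. With $\beta_3=\beta$ and $\beta_4=\beta'$, we arrive at
\begin{align}\label{Zeq}
(\partial_t-\sD)Z\equiv\frac\beta2\sum_\pm\pm\sS_\pm T_{i\sin\sigma}(w,w,Z)+t\sum_{p,\pm}\frac{\beta_p}2\sS_\pm T_{ig_{p,\pm}}(w,\dots,w).
\end{align}

\textbf{Step 2.} Define
\[
B:=\sum_{p,\pm}\frac{\beta_p}2\sS_\pm T_{a_{p,\pm}}(w,\dots,w),\qquad\Lambda:=Z-tB.
\]
Then $B\equiv0$, so that
\begin{align}\label{LZ}
\|\Lambda-Z\|\lesssim M^3t^{1/6},\qquad\|\Lambda\|\lesssim Mt^{1/6}.
\end{align}
We differentiate $tB$ by means of \eqref{eq}. The terms containing $\sD G$ are $\equiv0$ by \eqref{DG}. Therefore
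\[
(\partial_t-\sD)(tB)\equiv t\sum_{p,\pm}\frac{\beta_p}2\sS_\pm T_{ia_{p,\pm}\phi_{p,\pm}}(w,\dots,w).
\]
We subtract this from \eqref{Zeq} and use Lemma \ref{division}. The remaining terms with a factor $t$ have symbols $ib_{p,\pm,j}(c_j-c_p)$. To these we apply the identity
\[
t\big((\sC w)_xw_y-w_x(\sC w)_y\big)=Z_xw_y-w_xZ_y-(x-y)w_xw_y
\]
with $x=k+n_j$ and $y=k+n_p$. Its last term gives expressions of the first type in \eqref{types}. For $p=4$, its other terms give expressions of the fourth type. After permuting variables in the terms with $p=3$, we get
\begin{align}\label{Leq}
(\partial_t-\sD)\Lambda\equiv\sum_\pm\sS_\pm T_{ib_\pm}(w,w,Z),
\end{align}
where $b_\pm$ are smooth, real and odd on $\T^3$.

\textbf{Step 3.} Apply \eqref{freeze} to $b_\pm$ in the variables $\theta_1$ and $\theta_2$. The terms with a factor $s_1$ or $s_2$ are of the third type in \eqref{types}. For $\theta_1,\theta_2\in\{0,\pi\}$, the function $b_\pm$ is odd in $\theta_3$. It thus equals $s_3e(\theta_3)$ with $e$ smooth, real and even.

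Set $w^\pm=\frac12(1\pm\sC)w$. We have shown that the right side of \eqref{Leq} is $\equiv$ a finite sum of terms $q\,e(D)\sD Z$, where $q=\sS_\pm(w^\pm w^\pm)$ and the three signs are independent. The function $(e^{i\theta}\mp1)(1\pm\cos\theta)$ vanishes at $0$ and $\pi$. Hence $w^\pm_{k+1}\mp w^\pm_k$ is a finite combination of translates of $\sD w$. By \eqref{eq}, \eqref{bilinear} and \eqref{DG}, each $q$ has a sign $\eta\in\{1,-1\}$ for which
\begin{align}\label{q}
|q_k|\lesssim M^2t^{-2/3},\qquad|\dot q_k|+|q_{k+1}-\eta q_k|\lesssim M^2t^{-1}.
\end{align}
The symbols of $\sD B$ contain the factor $\sin\sigma$, which vanishes on $\{0,\pi\}^p$. Thus $tq\,e(D)\sD B$ is a sum of expressions of the second type in \eqref{types}. We may therefore replace $Z$ by $\Lambda$:
\begin{align}\label{Leq2}
(\partial_t-\sD)\Lambda\equiv\sum_{j}q^{(j)}e_j(D)\sD\Lambda.
\end{align}
Here the sum is finite, and $q^{(j)}$ satisfies \eqref{q} with a sign $\eta_j$. In particular, $\|(\partial_t-\sD)\Lambda\|\lesssim M^3t^{-1/2}$.

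\textbf{Step 4.} The operator $\sD$ is antisymmetric, so \eqref{LZ} and \eqref{Leq2} give
\[
\frac d{dt}\|\Lambda\|^2=2\sum_j\big(\Lambda,q^{(j)}e_j(D)\sD\Lambda\big)+O(M^4t^{-2/3}).
\]
Consider one term and drop the index $j$. Suppose first that $\eta=1$. The operator $e(D)\sD$ is antisymmetric, and its commutator with $q$ has norm $O(M^2t^{-1})$ by \eqref{q}. Hence the term is $O(M^4t^{-2/3})$.

If $\eta=-1$, then $\|\sD q+q\sD\|\lesssim M^2t^{-1}$, where $q$ acts by multiplication. Using \eqref{q} and the bound for $(\partial_t-\sD)\Lambda$, we obtain
\begin{align*}
\frac d{dt}\big(\Lambda,q\,e(D)\Lambda\big)&=\big(\Lambda,(q\sD-\sD q)e(D)\Lambda\big)+O(M^4t^{-2/3})\\
&=2\big(\Lambda,q\,e(D)\sD\Lambda\big)+O(M^4t^{-2/3}).
\end{align*}
Consequently, the modified energy
\[
\mathcal E:=\|\Lambda\|^2-\sum_{j:\,\eta_j=-1}\big(\Lambda,q^{(j)}e_j(D)\Lambda\big)
\]
satisfies $|\dot{\mathcal E}|\lesssim M^4t^{-2/3}$. It differs from $\|\Lambda\|^2$ by $O(M^4)$, and $\|\Lambda(1)\|\lesssim\e$. Integration gives $\|\Lambda\|^2\lesssim\e^2+M^4t^{1/3}$, and the claim follows from \eqref{LZ}.
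\end{proof}

\section{Construction of the phase modifier}\label{modifier}

In this section we fix $\theta\in(0,\pi/2]$ and write
\[
s=\sin\theta,\qquad\mu=ts^3,\qquad h=(ts)^{-1/2}=s\mu^{-1/2},\qquad\kappa=\frac{3\beta}{4\pi}.
\]
All constants are independent of $\theta$.

\begin{prop}\label{ode}
There is an absolute constant $K\geq1$ with the following property. Suppose \eqref{B}. Then, on the interval $Ks^{-3}\leq t\leq T$, there is a $C^1$ function $\Gamma(t)$ such that
\begin{align}
|\Gamma(t)-F(t,\theta)|&\lesssim(\e+M^2)\mu^{-1/12},\label{G1}\\
\big|\dot\Gamma-i\kappa t^{-1}|\Gamma|^2\Gamma\big|&\lesssim(\e+M^2)t^{-1}\mu^{-1/12}.\label{G2}
\end{align}
\end{prop}

\begin{proof}
Fix $\rho\in C_c^\infty((-1,1))$ with $\int\rho=1$, and let
\[
\gamma(t):=\int F(t,\theta+h\zeta)\rho(\zeta)\,d\zeta.
\]
Since $h^{1/2}t^{1/6}=\mu^{-1/12}$, Proposition \ref{rad} yields
\begin{align}\label{gF}
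|\gamma-F(t,\theta)|\lesssim h^{1/2}\|\partial_\theta F\|_{L^2}\lesssim(\e+M^2)\mu^{-1/12}.
\end{align}

\textbf{Step 1.} Let $\Phi_k(\theta')=k\theta'+t\sin\theta'$, $\alpha_k=k\theta+ts$ and $z_k=h(k+t\cos\theta)$. We have $th^3=\mu^{-1/2}$, and Taylor's formula gives
\begin{align}\label{taylor}
\Phi_k(\theta+h\zeta)=\alpha_k+z_k\zeta-\tfrac12\zeta^2+\mu^{-1/2}Q(\zeta).
\end{align}
Here $Q$ does not depend on $k$ and vanishes to third order at $0$, and $|Q^{(j)}|\leq1$ for $j\geq3$. We claim that, for all $k$,
\begin{align}\label{local}
w_k=\frac{2h}{\sqrt{2\pi}}\Re\big[e^{i(\alpha_k+z_k^2/2-\pi/4)}\gamma\big]+O\big(Mh\mu^{-1/12}\jap{z_k}^3\big).
\end{align}

For $|z_k|>\mu^{1/6}$ this holds because $|w_k|\lesssim Mt^{-1/3}=Mh\mu^{1/6}$. Let $|z_k|\leq\mu^{1/6}$, and take $K$ large. Then \eqref{taylor} has a critical point $\zeta=z_k+O(\mu^{-1/2}z_k^2)$, and $\theta+h\zeta=\theta_k$. It follows that
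\begin{gather*}
\Phi_k(\theta_k)=\alpha_k+\tfrac12z_k^2+O(\mu^{-1/2}|z_k|^3),\qquad\sin\theta_k=s\big(1+O(\mu^{-1/2}|z_k|)\big),\\
|F(t,\theta_k)-\gamma|\lesssim M\mu^{-1/12}\jap{z_k}^{1/2}.
\end{gather*}
Thus \eqref{local} follows from \eqref{stat}.

\textbf{Step 2.} When $\gamma$ is differentiated, the variation of $h$ contributes $O(t^{-1}h^{1/2}\|\partial_\theta F\|_{L^2})$. By \eqref{profile}, therefore,
\[
\dot\gamma=\sum_kG_k\Psi_k+O\big((\e+M^2)t^{-1}\mu^{-1/12}\big),
\]
where
\[
\Psi_k=i\int\sin(\theta+h\zeta)\,e^{-i\Phi_k(\theta+h\zeta)}\rho(\zeta)\,d\zeta.
\]
By \eqref{taylor} and integration by parts, for every $n$,
\[
\Psi_k=is\,e^{-i\alpha_k}\big(\Upsilon(z_k)+O_n(\mu^{-1/2}\jap{z_k}^{-n})\big),\qquad\Upsilon(z):=\int e^{-iz\zeta+i\zeta^2/2}\rho(\zeta)\,d\zeta.
\]
The function $\Upsilon$ is in the Schwartz class, and so is $\Upsilon_j(z):=e^{ijz^2/2}\Upsilon(z)$.

We insert \eqref{local} in $G_k=\frac12(1+(-1)^k)(\beta w_k^3+O(w_k^4))$. We use $sh^2=t^{-1}$, $h\leq\mu^{-1/2}$ and $\sum_k\jap{z_k}^{-2}\lesssim h^{-1}$. Up to an error $O(M^3t^{-1}\mu^{-1/12})$, the sum $\sum_kG_k\Psi_k$ equals
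\begin{align}\label{sum}
\frac{i\beta h}{2t}\sum_{j\in\{\pm1,\pm3\}}\sum_{m=0}^1d_j(\gamma)\sum_k(-1)^{mk}e^{i(j-1)\alpha_k}\Upsilon_j(z_k).
\end{align}
Here $d_j(\gamma)$ is the coefficient of $e^{ij\alpha}$ in $(2\pi)^{-3/2}(2\Re[e^{i(\alpha-\pi/4)}\gamma])^3$. In particular, $|\dot\gamma|\lesssim Mt^{-1}$.

\textbf{Step 3.} Choose $\xi_{jm}\in[-\pi,\pi]$ congruent to $(j-1)\theta+m\pi$ modulo $2\pi$, and let $\omega_{jm}=(j-1)s-\xi_{jm}\cos\theta$. By Poisson's summation formula, the term of \eqref{sum} with indices $(j,m)$ is
\[
A_{jm}(t)e^{i\omega_{jm}t}+O(M^3t^{-1}h),\qquad A_{jm}:=\frac{i\beta}{2t}d_j(\gamma)\int e^{iz\xi_{jm}/h}\Upsilon_j(z)\,dz.
\]
For $(j,m)=(1,0)$ we have $\xi_{10}=\omega_{10}=0$. Moreover,
\[
d_1(\gamma)=3(2\pi)^{-3/2}e^{-i\pi/4}|\gamma|^2\gamma,\qquad\int\Upsilon_1=\sqrt{2\pi}\,e^{i\pi/4}
\]
by the Fresnel integral. Hence $A_{10}=i\kappa t^{-1}|\gamma|^2\gamma$.

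Now let $(j,m)\neq(1,0)$. If $|\xi_{jm}|\geq s/2$, then $|\xi_{jm}|/h\geq\mu^{1/2}/2$, and so $|A_{jm}|\lesssim M^3t^{-1}\mu^{-1}$. If $|\xi_{jm}|<s/2$, then $j\neq1$, and so $|\omega_{jm}|\geq s$. We always have $|A_{jm}|+t|\dot A_{jm}|\lesssim M^3t^{-1}$. Define
\[
\Gamma:=\gamma-\sum\frac{A_{jm}e^{i\omega_{jm}t}}{i\omega_{jm}},
\]
where the sum runs over the pairs $(j,m)\neq(1,0)$ with $|\xi_{jm}|<s/2$. Since $ts\geq\mu$, we have $|\Gamma-\gamma|\lesssim M^3\mu^{-1}$ and $|\dot A_{jm}/\omega_{jm}|\lesssim M^3t^{-1}\mu^{-1}$. This proves \eqref{G2}, and \eqref{G1} follows from \eqref{gF}.
\end{proof}

\section{The wave fronts}\label{fronts}

We first show that a small solution of \eqref{PII} is determined by its integral. Let $\vartheta_R(z)=e^{-z^2/R^2}$.

\begin{lem}\label{unique}
There is $M_0>0$ with the following property. If two solutions $y_1,y_2$ of \eqref{PII} satisfy $|y_j(z)|\leq M_0\jap{z}^{-1/4}$ and $\int(y_1-y_2)\vartheta_R\to0$ as $R\to\infty$, then $y_1=y_2$.
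\end{lem}

\begin{proof}
Let $\delta=y_1-y_2$ and $\Delta=\|\delta\|_{L^\infty}$. Write $\delta=b\Ai+v$, where $\Ai$ is the Airy function and the constant $b$ is chosen so that $v(0)=0$. Then $v$ is bounded and
\[
v''-zv=f,\qquad|f(z)|\lesssim M_0^2\Delta\jap{z}^{-1/2}.
\]
On $z\geq0$, the function $u=2-e^{-z}$ satisfies $-u''+zu\geq1$. The maximum principle gives $|v|\lesssim M_0^2\Delta$ there, and hence $|v'(0)|\lesssim M_0^2\Delta$. On $z\leq0$, both Airy functions are $O(\jap{z}^{-1/4})$. Variation of constants gives
\[
|v(z)|\lesssim\jap{z}^{-1/4}\Big(|v'(0)|+\int_z^0\jap{z'}^{-1/4}|f(z')|\,dz'\Big)\lesssim M_0^2\Delta.
\]

The function $g=-z/(1+z^2)$ satisfies $g''-zg=1+O(\jap{z}^{-2})$. Testing the equation for $v$ against $g\vartheta_R$, with $R\geq1$, we get
\[
\int v\vartheta_R=\int fg\vartheta_R+O(\|v\|_{L^\infty})=O(M_0^2\Delta).
\]
Since $\int\Ai\cdot\vartheta_R\to1$, the hypothesis implies $|b|\lesssim M_0^2\Delta$. Thus $\Delta\lesssim M_0^2\Delta$, and $\Delta=0$ if $M_0$ is small.
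\end{proof}

\begin{prop}\label{front}
Suppose that \eqref{B} holds with $T=\infty$ and $M$ sufficiently small. Then \eqref{PII} has a solution $y$ with $|y(z)|\lesssim M\jap{z}^{-1/4}$ and $\int y\vartheta_R\to m_-$, and
\[
\lim_{t\to\infty}\ \sup_{k\leq0}\Big|(t/2)^{1/3}w_k(t)-y\big((2/t)^{1/3}(|k|-t)\big)\Big|=0.
\]
\end{prop}

\begin{proof}
\textbf{Step 1.} For large $\lambda$, let $x_k=(k+\lambda^3t)/\lambda$. Let $U_\lambda(t,\cdot)$ be the piecewise linear function with $U_\lambda(t,x_k)=\lambda w_k(\lambda^3t)$. On a compact subset of $(0,\infty)\times\R$, Lemma \ref{linear} gives $w_k=O(\lambda^{-1})$ and $(\sD w)_k=O(\lambda^{-2})$. The identity
\begin{align}\label{Zfront}
Z_k=\lambda x_kw_k+\lambda^3t\,((\sC-1)w)_k
\end{align}
and \eqref{B} give $((\sC-1)w)_k=O(\lambda^{-5/2})$. Hence $w_{k+1}-w_k=O(\lambda^{-2})$. So the functions $U_\lambda$ are locally bounded and locally Lipschitz in $x$, uniformly in $\lambda$.

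For $\varphi\in C_c^\infty(\R)$, summation by parts in \eqref{eq} and Taylor's formula give
\[
\frac d{dt}\sum_kw_k(\lambda^3t)\varphi(x_k)=-\sum_k\Big(\frac16w_k\varphi'''(x_k)+\lambda^2G_k\varphi'(x_k)\Big)+O(\lambda^{-2}).
\]
The right side is locally bounded in $t$, uniformly in $\lambda$. Together with the Lipschitz bound, this gives equicontinuity in $t$. Every sequence $\lambda\to\infty$ therefore has a subsequence along which $U_\lambda$ converges locally uniformly. Since $\chi$ has mean $1/2$, the limit $U$ satisfies
\[
U_t=P_x,\qquad P:=\tfrac16U_{xx}+\tfrac\beta2U^3,
\]
in the sense of distributions. Passing to the limit in Lemma \ref{linear} (1), in \eqref{bilinear} and in \eqref{Zfront}, we obtain
\begin{gather}
|U|\lesssim Mt^{-1/3}\jap{t^{-1/3}x}^{-1/4},\qquad|(U^2)_x|\lesssim M^2t^{-1},\label{Ubounds}\\
\|xU+\tfrac t2U_{xx}\|_{L^2}\lesssim Mt^{1/6}.\label{UJ}
\end{gather}

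\textbf{Step 2.} We now use the scaling field of the modified KdV equation, as in \cite{HN}. Let $\Lambda_0=xU+3tP$. By \eqref{Ubounds} and \eqref{UJ}, $\|\Lambda_0(t)\|_{L^2}\lesssim Mt^{1/6}$. Locally uniformly in $t$, we have $U\in H^2_{\rm loc}$ and $U_t\in H^{-1}_{\rm loc}$. Mollification in $x$ therefore justifies the formula $(U^3)_t=3U^2U_t$. For
\[
\mathcal L=\partial_t-\tfrac16\partial_x^3-\tfrac{3\beta}2U^2\partial_x
\]
we find $\mathcal LU=\mathcal LP=0$ and $\mathcal L(xU)=-3P$. Hence $\mathcal L\Lambda_0=0$.

The coefficient $U^2$ is bounded and has Lipschitz constant $O(M^2t^{-1})$. The $L^2$ energy estimate, justified by Friedrichs' commutator lemma, yields
\[
\|\Lambda_0(1)\|_{L^2}\leq t_0^{-CM^2}\|\Lambda_0(t_0)\|_{L^2}\lesssim Mt_0^{1/6-CM^2},\qquad0<t_0<1.
\]
For small $M$, letting $t_0\to0$ gives $\Lambda_0(1)=0$. This says that $U(1,x)=2^{1/3}y(-2^{1/3}x)$ with $y$ a solution of \eqref{PII}. The bound for $y$ follows from \eqref{Ubounds}.

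\textbf{Step 3.} For $R\geq1$, write $\vartheta_{R\lambda}(x)=\int_\R e^{-ix\theta}\varpi(\theta)\,d\theta$, where $\varpi$ is the centered Gaussian density of variance $2(R\lambda)^{-2}$. Then
\[
\sum_kw_k(\lambda^3)\vartheta_{R\lambda}(k+\lambda^3)=\int_\R e^{i\lambda^3(\sin\theta-\theta)}F(\lambda^3,\theta)\varpi(\theta)\,d\theta=m_-+O(MR^{-1/2}).
\]
Here we used $|F(\lambda^3,\theta)-m_-|\lesssim M|\lambda\theta|^{1/2}$. By dominated convergence, the left side tends to $\int U(1,x)\vartheta_R(x)\,dx$ along the subsequence. Thus $\int y\vartheta_R\to m_-$ as $R\to\infty$.

By Lemma \ref{unique}, $y$ does not depend on the subsequence. Hence $U_\lambda(1,\cdot)$ converges locally uniformly as $\lambda\to\infty$. Finally, if $k\leq0$ and $|k+t|\geq Rt^{1/3}$, Lemma \ref{linear} gives $t^{1/3}|w_k|\lesssim M(R^{-1/4}+t^{-1/6})$. The term containing $y$ is $O(MR^{-1/4})$ in the same region. So the convergence is uniform in $k\leq0$.
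\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We first close the a priori bound.

\begin{prop}\label{global}
If $\e$ is sufficiently small, then \eqref{B} holds with $T=\infty$ and $M\approx\e$.
\end{prop}

\begin{proof}
Suppose \eqref{B} for some $T$. By Proposition \ref{rad},
\[
t^{-1/6}\|\partial_\theta F\|_{L^2}\lesssim\e+M^2.
\]
To bound $F$ it suffices, by conjugation and reflection, to consider $\theta\in(0,\pi/2]$. If $t\sin^3\theta\leq K$, then
\[
|F(t,\theta)|\leq|m_-|+\theta^{1/2}\|\partial_\theta F\|_{L^2}\lesssim\e+M^2.
\]
For later times we use Proposition \ref{ode}. As $\kappa$ is real, \eqref{G2} implies
\begin{align}\label{modulus}
\big||\Gamma(t_2)|-|\Gamma(t_1)|\big|\lesssim(\e+M^2)(t_1s^3)^{-1/12},\qquad Ks^{-3}\leq t_1\leq t_2\leq T.
\end{align}
Taking $t_1=Ks^{-3}$ and using \eqref{G1}, we again get $|F(t,\theta)|\lesssim\e+M^2$.

Thus the left side of \eqref{B} is at most $C_1(\e+M^2)$, with $C_1$ independent of $M$ and $T$. It is continuous in $t$, and we may take $C_1\geq1$ so large that it is at most $C_1\e$ at $t=1$. Let $M=3C_1\e$. For small $\e$ we have $C_1(\e+M^2)\leq2M/3$, and the assertion follows by continuity.
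\end{proof}

Part i) now follows from Lemma \ref{linear}. Part iv) follows from Proposition \ref{front}, applied to $w$ and to its reflection, together with Lemma \ref{unique}.

For part ii), let $\theta\in(0,\pi/2]$. By \eqref{modulus}, $|\Gamma(t)|$ has a limit $A\lesssim\e$, and $|\Gamma(t)|-A=O(\e\mu^{-1/12})$. Then \eqref{G2} gives
\[
\Big|\frac d{dt}\big(e^{-i\kappa A^2\log t}\Gamma\big)\Big|\lesssim\e t^{-1}\mu^{-1/12}.
\]
Hence $e^{-i\kappa A^2\log t}\Gamma$ converges to a number $F_+(\theta)$ of modulus $A$, with error $O(\e\mu^{-1/12})$. Together with \eqref{G1}, this proves \eqref{pointwise} for $\mu\geq K$. For $\mu\leq K$ it is immediate, because $F$ and $F_+$ are $O(\e)$. Reflection extends \eqref{pointwise} to $(0,\pi)$, and conjugation extends it to $(-\pi,0)$.

By \eqref{pointwise}, $F_+$ is the locally uniform limit of the functions $e^{-i\kappa\sgn(\sin\theta)|F|^2\log t}F$ on $\T\setminus\{0,\pi\}$. It is therefore continuous there. Since $|\sin\theta|^{-1/2}$ is integrable, \eqref{pointwise} also implies \eqref{L2}.

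It remains to prove iii). We have $E=\frac12\|w\|^2+O(\|w\|_{\ell^\infty}^2\|w\|^2)$. Letting $t\to\infty$ and using i) and \eqref{L2}, we obtain $E=\frac1{4\pi}\|F_+\|_{L^2}^2$. Suppose that $e^{-t\sD}w(t)$ converges in $\ell^2$, that is, $F(t)$ converges in $L^2$. Comparing the times $t$ and $e^\tau t$ in \eqref{L2}, we get
\[
\big(e^{i\kappa\tau\sgn(\sin\theta)|F_+|^2}-1\big)F_+=0\qquad\text{for every }\tau>0.
\]
If $\beta\neq0$, this forces $F_+=0$. Then $E=0$, and so $w(0)=0$. \qed

\end{document}
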